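# Primeness of skew power series rings by Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Woods proved that certain bounded skew power series rings over simple artinian rings of characteristic $p$ are prime, and that they are simple unless a finite order hypothesis holds. We give a short proof of both statements and of their applications. The substitution $x\mapsto x+T$ embeds the ring in a skew power series ring with no derivation, where one can compare leading terms. The primeness proof works in every characteristic and needs fewer hypotheses. It also answers a question of Letzter for commuting skew derivations.

## 1. Introduction

### 1.1 Setting

Let $R$ be a ring with a complete, separated filtration $w:R\to\mathbb Z\cup\{\infty\}$. An additive map $f:R\to R$ has *degree at least $d$* if $w(f(r))\ge w(r)+d$ for all $r$. Let $\sigma$ be an automorphism of $R$, and let $\delta$ be an additive map with
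$$\delta(rs)=\delta(r)s+\sigma(r)\delta(s),\qquad \sigma\delta=\delta\sigma .$$

We always assume that $(\sigma,\delta)$ is *quasi-compatible* with $w$. This means that the degrees of the maps $\sigma^i\delta^j$ ($i\in\mathbb Z$, $j\ge0$) have a common lower bound, and some power of $\delta$ has positive degree. The pair is *compatible* if $\sigma-1$ and $\delta$ both have positive degree.

Quasi-compatibility is the condition under which the *bounded skew power series ring*
$$S=R^+[[x;\sigma,\delta]]=\Big\{a=\sum_{i\ge0}a_ix^i:\ a_i\in R,\ \inf_i w(a_i)>-\infty\Big\}$$
is defined [JW3, §3.2]. Its product is
$$ab=\sum_{i,j\ge0}\ \sum_{e=0}^{i}\binom ie\, a_i\,\sigma^e\delta^{i-e}(b_j)\,x^{e+j},\tag{1}$$
where each coefficient is a convergent sum. If $w\ge0$, then $S$ is the full ring $R[[x;\sigma,\delta]]$.

Let $\sigma$ and $\delta$ act on $S$ coefficientwise. By (1), $\sigma$ is an automorphism of $S$, and $xa=\sigma(a)x+\delta(a)$. We often impose the following condition.

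> **(Inn)** There is $t\in R$ such that $\sigma(t)=t$ and $\delta(r)=tr-\sigma(r)t$ for all $r\in R$.

In that case $\delta(t)=0$, so $t$ commutes with $x$, and $g=x-t$ satisfies
$$\sigma(g)=g,\qquad ga=\sigma(a)g\quad(a\in S).\tag{2}$$

A ring is *$\sigma$-prime* if any two nonzero $\sigma$-invariant ideals have nonzero product. The term *$(\sigma,\delta)$-prime* is defined in the same way, using ideals that are also $\delta$-stable.

A filtered ring $Q$ is *standard* if $Q=M_n(F)$, where $F$ is a division ring complete under a discrete valuation, and $w$ is the least valuation of a matrix entry. We then write $D$ for the valuation ring of $F$, $\pi$ for a uniformiser, $\mathcal O=M_n(D)$, and $J=\pi\mathcal O=\mathcal O\pi$. The ring $\mathcal O/J$ is simple.

### 1.2 Previous results

Letzter [Le, 3.19] asked, for Noetherian rings with adic filtrations, whether $S$ is $\sigma$-prime when $R$ is $(\sigma,\delta)$-prime. Jones and Woods conjectured that $S$ is prime when $R$ is prime Noetherian, $w\geq0$, and the pair is compatible [JW1, Conjecture 0.1]. They also conjectured that $S$ is "(semi)prime" when $R$ is a standard $\mathbb Z_p$-algebra [JW4, Conjecture 1.1].

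The strongest results I know of are theirs. Suppose that $R=Q$ is standard of characteristic $p$, that (Inn) holds, and that $(\sigma^{p^m},\delta^{p^m})$ is compatible for some $m$. If no positive power of $\sigma$ is inner, then $S$ is prime, and it is simple when $t\in\mathcal O^\times$ [JW3, Theorem C].

The paper [JW4] treats the case where some positive power of $\sigma$ is inner. Its hypothesis (SFOH) says that some $\sigma^{p^\ell}$ is conjugation by an element of $\mathcal O^\times$. Its hypothesis (FOH) says that (SFOH) holds after an "admissible" extension of scalars to a finite extension $K$ of the centre $Z$ of $Q$. The main theorem is the following.

> **[JW4, Theorem B].** Assume in addition that $\operatorname{gr}D$ is finitely generated over its centre, and that $w(t^N)=0$ for all $N$. Let $p^s$ be the order of $\sigma|_Z$. Then $S$ is prime. If $(\sigma^{p^s},\delta^{p^s},w)$ does not satisfy (FOH), then $S$ is simple.

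Theorem A of [JW4] proves primeness under (SFOH) and a further condition on $t$. Theorem C proves it for compatible pairs on certain positively filtered prime $\mathbb F_p$-algebras with Noetherian graded ring, assuming (Inn) with $t$ a unit. Theorem D is an application to Iwasawa algebras that extends [A, Theorem 8.6]. I know of no other proofs of these theorems.

### 1.3 Results of this paper

**Theorem 1.** *Let $R$ be simple artinian. Then $S$ is semiprime and $\sigma$-prime. If* (Inn) *holds, then $S$ is prime.*

**Theorem 2.** *Let $R=Q$ be standard of characteristic $p$, and assume* (Inn). *Suppose that $(\sigma^{p^m},\delta^{p^m})$ is compatible and $w(t^{p^m})=0$. If $S$ is not simple, then for some $\ell\ge m$ the automorphism $\sigma^{p^\ell}$ is conjugation by an element of $t^{p^\ell}(1+J)\subseteq\mathcal O^\times$.*

These two theorems contain Theorems A and B of [JW4]. Theorem 1 has no hypothesis on the characteristic, the order of $\sigma$, or the value of $t$, and the filtration need not be standard. In particular, it covers the case $w(t)<0$ left open in [JW4]. Theorem 2 shows that no extension of scalars is needed in Theorem B.

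The next two results contain Theorems C and D of [JW4].

**Theorem 3.** *Suppose that $w\ge0$, that $R$ is $(\sigma,\delta)$-prime, and that $S$ is right Noetherian. Then $S$ is semiprime and $\sigma$-prime. If* (Inn) *holds, then $S$ is prime.*

The Noetherian hypothesis holds whenever $\operatorname{gr}R$ is Noetherian and the pair is compatible (Lemma 7). It also holds in Letzter's setting [Le, §3]. So Theorem 3 answers his question positively when $\sigma\delta=\delta\sigma$. We do not treat noncommuting pairs.

**Corollary 4.** *Let $k$ be a field of characteristic $p$, or $k=\mathbb Z_p$. Let $G$ be a $p$-adic analytic pro-$p$ group with closed normal subgroups $H=H_0\le\dots\le H_n=G$ such that $H_i/H_{i-1}\cong\mathbb Z_p$. If $I$ is a $G$-prime ideal of the completed group algebra $kH$, then $IkG$ is a prime ideal of $kG$.*

Finally, Section 6 shows that (Inn) cannot be dropped from the primeness statements. Thus [JW4, Conjecture 1.1] is true for "semiprime" and false for "prime", and [JW1, Conjecture 0.1] is false.

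### 1.4 Method and credit

The proof in [JW4] analyses the nilradical of a crossed product, uses Artin–Schreier theory on the centre, and builds towers of scalar extensions by filtered localisation. None of these steps is needed here. Theorem 1 follows from two binomial identities and the Jordan–Hölder theorem. Theorem 2 then needs only textbook Noetherian ring theory and one Weierstrass division. From [JW1]–[JW4] we use only the existence of $S$, which the statements presuppose.

The main idea adapts the classical proof that minimal primes of commutative rings are stable under Hasse–Schmidt derivations [Se, BK]. Related divided power operators on Iwasawa algebras appear in [A], and the first derivative is used in [JW4, §3.1]. Steps 2 and 3 of Section 4 are streamlined forms of arguments in [V], [JW2] and [JW4, §§3.2, 5.4]. We prove them in full.

## 2. Taylor expansion

For $a\in S$ and $n\ge0$, put
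$$\partial_na=\sum_{i\ge n}\binom in a_ix^{i-n}\in S.$$
This is the coefficient of $T^n$ in $a(x+T)$. The substitution is natural because, if $Tr=\sigma(r)T$, then $x+T$ satisfies the same relation as $x$:
$$(x+T)r=\sigma(r)(x+T)+\delta(r).$$

Call a sequence $(c_n)$ in $S$ *bounded* if the values of all coefficients of all the $c_n$ have a common lower bound. Then $\sum_n c_nx^n$ is an element of $S$, each coefficient being a finite sum. Call an ideal *$x$-closed* if it contains $\sum_n c_nx^n$ for every bounded sequence $(c_n)$ of its elements. Intersections and $\sigma$-translates of $x$-closed ideals are $x$-closed.

**Lemma 5.** *Let $N$ be an $x$-closed ideal of $S$ with $\sigma(N)=N$ and $N\cap R=0$. Put $\bar S=S/N$, and let $\bar S[[T;\sigma]]$ be the formal power series ring with $T\alpha=\sigma(\alpha)T$. Then*
$$\Phi:S\to\bar S[[T;\sigma]],\qquad \Phi(a)=\sum_{n\ge0}\overline{\partial_na}\;T^n,$$
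*is an injective ring homomorphism.*

*Proof.* By (1) and the identity $\binom i\mu\binom{i-\mu}{e-\mu}=\binom ie\binom e\mu$,
$$(\partial_\mu a)\,\sigma^\mu(\partial_\nu b)=\sum_{i,j,e}\binom ie\binom e\mu\binom j\nu\,a_i\,\sigma^e\delta^{i-e}(b_j)\,x^{e+j-\mu-\nu}.$$
Sum over $\mu+\nu=n$. Since $\sum_{\mu+\nu=n}\binom e\mu\binom j\nu=\binom{e+j}n$, we get
$$\sum_{\mu+\nu=n}(\partial_\mu a)\,\sigma^\mu(\partial_\nu b)=\partial_n(ab).$$
So $\Phi$ is a ring homomorphism.

The coefficients of $a$ can be recovered from its derivatives:
$$a_k=\sum_{n\ge0}(-1)^n\binom{k+n}k(\partial_{k+n}a)\,x^n.\tag{3}$$
Indeed, the coefficient of $x^h$ on the right is $\binom{k+h}k a_{k+h}\sum_n(-1)^n\binom hn$, which vanishes for $h>0$.

If $\Phi(a)=0$, then the $\partial_na$ form a bounded sequence in $N$. By (3), every $a_k$ lies in $N\cap R=0$. ∎

**Proposition 6.** *Suppose that $S$ has a finite $\sigma$-orbit $P_1,\dots,P_k$ of $x$-closed prime ideals whose intersection $N$ satisfies $N\cap R=0$. Then $S$ is $\sigma$-prime and semiprime. If* (Inn) *holds, then $S$ is prime.*

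*Proof.* Let $a,b\in S$ be nonzero. By Lemma 5, $\Phi(a)$ and $\Phi(b)$ have lowest nonzero terms, say $\alpha T^i$ and $\beta T^j$. Note that $\Phi(s)$ has constant term $\bar s$ for every $s\in S$, and that $\Phi$ commutes with $\sigma$. Choose $P$ in the orbit with $\alpha\notin P/N$.

*$S$ is $\sigma$-prime.* Since $\sigma$ permutes the orbit cyclically, there is $n\ge0$ with $\sigma^{i+n}(\beta)\notin P/N$. Since $P$ is prime, there is $s\in S$ with
$$\alpha\,\sigma^i(\bar s)\,\sigma^{i+n}(\beta)\ne0.$$
This is the coefficient of $T^{i+j}$ in $\Phi(as\sigma^n(b))$. Hence
$$aS\sigma^n(b)\ne0\quad\text{for some }n\ge0,\tag{4}$$
and so $S$ is $\sigma$-prime.

*$S$ is prime under* (Inn). We have $\Phi(g)=\bar g+T$. As $\sigma(g)=g$, the element $g$ lies in all of $P_1,\dots,P_k$ or in none of them. In the first case $\Phi(g)=T$. In the second case, $gS=Sg$ implies that $g$ is a non-zero-divisor modulo each of these primes, and hence modulo $N$.

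In both cases the lowest nonzero coefficient of $\Phi(g)$ is a $\sigma$-fixed non-zero-divisor. Therefore $g$ is a non-zero-divisor in $S$. By (2) and (4),
$$aSb\supseteq aSg^nb=aS\sigma^n(b)g^n\ne0.$$

*$S$ is semiprime in general.* Since $\sigma^k(P)=P$, we have $\sigma^{ki}(\alpha)\notin P/N$. So we can choose $s_1,\dots,s_k\in S$ with
$$\alpha\,\sigma^i(\bar s_1)\,\alpha\,\sigma^{2i}(\bar s_2)\cdots\alpha\,\sigma^{ki}(\bar s_k)\,\sigma^{ki}(\alpha)\notin P/N.$$
This is the coefficient of $T^{(k+1)i}$ in the image under $\Phi$ of
$$a\,s_1\,\sigma^{-i}(a)\,s_2\cdots\sigma^{-(k-1)i}(a)\,s_k\,a.$$
Hence $aSa\ne0$. ∎

## 3. Proof of Theorem 1

Identify the left $S$-module $S/Sx$ with $R$ by taking constant terms. By (1), the action is
$$a\cdot v=\sum_i a_i\delta^i(v).$$
Its submodules are left ideals of the artinian ring $R$, so it has finite length. Let $V$ be a simple submodule, and let $P$ be the annihilator of $V$. Then $P$ is a prime ideal. Also $P\cap R=0$, because $R$ is simple and $1\notin P$.

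We have $\sigma(a\cdot v)=\sigma(a)\cdot\sigma(v)$. So each $\sigma^n(V)$ is a simple submodule, with annihilator $\sigma^n(P)$. By the Jordan–Hölder theorem, the $\sigma$-orbit of $P$ is finite.

To see that $P$ is $x$-closed, let $(c_n)$ be a bounded sequence in $P$, put $c=\sum c_nx^n$, and let $v\in V$. For every $h$,
$$c\cdot v=\Big(\sum_{n\ge h}c_nx^n\Big)\cdot v.$$
The right side tends to $0$ as $h\to\infty$, because the coefficients are uniformly bounded and $\delta^i(v)\to0$. So $c\in P$.

Proposition 6, applied to the orbit of $P$, completes the proof. ∎

## 4. Proof of Theorem 2

We need one well-known observation.

**Lemma 7.** *If $w\ge0$, $\operatorname{gr}R$ is Noetherian, and $(\sigma,\delta)$ is compatible, then $S$ is Noetherian.*

*Proof.* By (1), the function $a\mapsto\min_i(2w(a_i)+i)$ is a complete ring filtration on $S$. Its graded ring is the ordinary polynomial ring $(\operatorname{gr}R)[X]$, which is Noetherian. A complete filtered ring with Noetherian graded ring is Noetherian [LvO, Chapter II]. ∎

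Now assume the hypotheses of Theorem 2, and let $I$ be a nonzero proper ideal of $S$. Put
$$q=p^m,\qquad y=x^q,\qquad \tau=\sigma^q,\qquad \varepsilon=\delta^q,\qquad \theta=t^q.$$
Reducing the binomial coefficients in (1) modulo $p$ shows that $S$ has subrings
$$A=Q^+[[y;\tau,\varepsilon]]\ \supseteq\ B=\mathcal O[[y;\tau,\varepsilon]].$$
Grouping terms gives $S=\bigoplus_{i<q}Ax^i$.

The set $\pi^nB$ consists of the series with coefficients in $J^n$. By compatibility these sets are ideals of $B$, and $B/\pi B=(\mathcal O/J)[[y]]$ with $y$ central. The ring $B$ is complete with respect to these ideals. Since coefficients are bounded,
$$\text{for every }0\ne a\in A\text{ there is }n\in\mathbb Z\text{ with }\pi^na\in B\setminus\pi B.\tag{5}$$

**Step 1: $I\cap A\ne0$.** By Lemma 7, $B$ is Noetherian. By (5), every left ideal of $A$ is generated by its intersection with $B$, so $A$ is left Noetherian. Thus $S$ is a Noetherian left $A$-module, and in particular a left Noetherian ring. It is prime by Theorem 1.

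By Goldie's theorem, a nonzero ideal of a prime left Noetherian ring contains a non-zero-divisor [GW, Chapter 6]. Let $c\in I$ be one. If $I\cap A=0$, then the sum $\sum_{n\ge0}Ac^n$ is direct: in any relation, cancelling the lowest power of $c$ shows that its coefficient lies in $I\cap A$. This is impossible in a Noetherian module.

**Step 2: $I$ contains a monic polynomial.** By Step 1 and (5), the image $\bar I$ of $I\cap B$ in $(\mathcal O/J)[[y]]$ is a nonzero ideal. Let $d$ be the least order in $y$ of its nonzero elements. By (5) again,
$$I\text{ contains no nonzero polynomial in }y\text{ of degree less than }d.\tag{6}$$

The coefficients of $y^d$ in elements of $\bar I$ form a nonzero ideal of the simple ring $\mathcal O/J$. So $\bar I$ contains $y^d$ times a series with constant term $1$, and hence contains $y^d$. Thus $I$ contains an element $f_0=y^d-\eta$ with $\eta\in\pi B$.

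Any $b\in\pi^nB$ can be written as
$$b=r+b'y^d=r+b'f_0+b'\eta,$$
where $r,b'\in\pi^nB$ and $r$ is a polynomial of degree less than $d$. The error term $b'\eta$ lies in $\pi^{n+1}B$. Start with $b=\eta$, repeat on each error term, and sum. This gives $\eta=r+b''f_0$, where $b''\in B$ and $r\in\pi B$ is a polynomial of degree less than $d$. Hence
$$f:=y^d-r=(1+b'')f_0\in I.$$
Since $I$ is proper, $d\ge1$.

**Step 3: a $p$-power of $\sigma$ is inner.** Put $h=g^q=y-\theta$. By (2), $hv=\tau(v)h$ for $v\in Q$. Equivalently,
$$\varepsilon(v)=\theta v-\tau(v)\theta.$$
By compatibility and $w(\theta)=0$, the image of $\theta$ in the simple ring $\mathcal O/J$ is central and nonzero. So $\theta\in\mathcal O^\times$.

Substitute $y=h+\theta$ to write $f=h^d+c_{d-1}h^{d-1}+\dots+c_0$. Then $c_0\equiv\theta^d\pmod J$. For $v\in Q$, the polynomial $fv-\tau^d(v)f$ lies in $I$ and has degree less than $d$, so it vanishes by (6). Its constant term in $h$ gives $c_0v=\tau^d(v)c_0$.

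Define
$$z=\theta^{-d}c_0\in1+J,\qquad \rho(v)=\theta^{-1}\tau(v)\theta=v-\theta^{-1}\varepsilon(v).$$
Then $\rho^d$ is conjugation by $z$, so
$$\rho^{dn}(v)\,z^n=z^nv\qquad(n\in\mathbb N,\ v\in Q).\tag{7}$$

In characteristic $p$, the element $z^{p^j}-1=(z-1)^{p^j}$ lies in $J^{p^j}$, and the map $\rho^{p^j}-1=(\rho-1)^{p^j}$ has degree at least $p^j$. So $n\mapsto z^n$ and $n\mapsto\rho^n(v)$ extend continuously to $n\in\mathbb Z_p$, and (7) holds there too.

Write $d=p^ke$ with $p\nmid e$, and take $n=1/e$. Then $\rho^{p^k}$ is conjugation by $z^{1/e}\in1+J$. Therefore $\sigma^{p^{m+k}}=\tau^{p^k}$ is conjugation by $t^{p^{m+k}}z^{1/e}$. ∎

### Deduction of Theorems A and B of [JW4]

Theorem A and the primeness assertions of Theorem B are cases of Theorem 1.

For the simplicity assertion, note that the hypotheses of Theorem B make $(\sigma^{p^s},\delta^{p^s},w)$ an admissible datum in the sense of [JW4, §4.2]. The required conditions are the following.

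- The filtration is standard, and $\operatorname{gr}D$ is finitely generated over its centre.
- The automorphism $\sigma^{p^s}$ is filtered, fixes $Z$ pointwise, and has an inner power.
- The pair satisfies (Inn). This holds with the element $t^{p^s}$.
- For some $n$, both $\sigma^{p^{s+n}}-1$ and $\delta^{p^{s+n}}$ map $\mathcal O$ into $J^2$. Any $n>m$ works.

Suppose that $S$ is not simple. By Theorem 2, some $\sigma^{p^\ell}$ is conjugation by an element $a\in\mathcal O^\times$. Then $(\sigma^{p^s})^{p^\ell}$ is conjugation by $a^{p^s}$, so the datum satisfies (SFOH). It is an admissible extension of itself, so it satisfies (FOH) with $K=Z$. This proves Theorem B in full. ∎

## 5. Noetherian rings and Iwasawa algebras

**Proof of Theorem 3.** We first show that every ideal $I$ of $S$ is $x$-closed. Write $I=f_1S+\dots+f_lS$. Given $c_n\in I$, write $c_n=\sum_jf_js_{jn}$. All sequences in $S$ are bounded, since $w\ge0$. Then
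$$\sum_nc_nx^n=\sum_jf_j\Big(\sum_ns_{jn}x^n\Big)\in I,$$
because the two sides agree modulo the left ideal $Sx^h$ for every $h$.

A right Noetherian ring has finitely many minimal primes, and some product of them, with repetitions, is zero [GW, Chapter 3]. Group the minimal primes of $S$ into $\sigma$-orbits, with intersections $N_1,\dots,N_e$. Then some product of the ideals $N_i\cap R$ is zero.

These ideals are $\sigma$-invariant. They are also $\delta$-stable, because $\delta(r)=xr-\sigma(r)x$. Since $R$ is $(\sigma,\delta)$-prime, one of them is zero. Now apply Proposition 6. ∎

**Proof of Corollary 4.** We use the following standard facts [La; V, §2; SV, §4]. The completed group algebras involved are Noetherian local rings. They are complete for the filtration by powers of the maximal ideal $\mathfrak m$, and their ideals are closed. If $\gamma\in H_1$ lifts a topological generator of $H_1/H$, then
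$$kH_1=kH[[x;\sigma,\delta]],$$
where $x=\gamma-1$, $\sigma$ is conjugation by $\gamma$, and $\delta=\sigma-1$.

Here (Inn) holds with $t=-1$. The pair is quasi-compatible with the $\mathfrak m$-adic filtration of $kH$. Indeed, $\sigma$ preserves $\mathfrak m$, and $\sigma^q$ acts trivially on $kH/\mathfrak m^2$ for some power $q$ of $p$. Since $\delta^q\equiv\sigma^q-1\pmod p$ and $p\in\mathfrak m$, the map $\delta^q$ has positive degree.

Let $L$ be a $\sigma$-invariant ideal of $kH$. It is finitely generated as a right ideal, so $LkH_1$ consists exactly of the series with coefficients in $L$. Hence
$$kH_1/LkH_1=(kH/L)[[x;\sigma,\delta]].$$
By Theorem 3, $LkH_1$ is prime whenever $kH/L$ is $\sigma$-prime.

As $kH$ is Noetherian, the $G$-prime ideal $I$ is the intersection of a finite $G$-orbit of primes. Split this orbit into $H_1$-orbits, with intersections $L_1,\dots,L_r$. These $H_1$-orbits are $\sigma$-orbits, because $H$ acts by inner automorphisms and stabilisers are closed. So each $L_ikH_1$ is prime.

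Since $H_1$ is normal, $G$ permutes the ideals $L_ikH_1$ transitively. Comparing coefficients shows that their intersection is $IkH_1$. Repeating this along the chain, we find that $IkG$ is the intersection of a $G$-orbit of primes of $kG$. Such an orbit has one element. ∎

## 6. Primeness can fail without (Inn)

Let $M=M_p(\mathbb F_p)$ be the endomorphism ring of the vector space $\mathbb F_p[\xi]/(\xi^p-1)$. Let $a\in M$ be multiplication by $\xi$, and let $t=d/d\xi$. Then $a^p=1$ and $ta-at=1$. On the standard ring $Q=M((\pi))$, with $\pi$ central, define
$$\sigma(r)=a^{-1}ra,\qquad \delta(r)=tr-\sigma(r)t.$$
Here $\sigma(t)=t+a^{-1}\neq t$. Nevertheless $\sigma$ and $\delta$ commute, since
$$\sigma\delta(r)-\delta\sigma(r)=a^{-1}\sigma(r)-\sigma^2(r)a^{-1}=0.$$

In $Q[x;\sigma,\delta]$, the element $z=a(x-t)$ commutes with $Q$. It is therefore central, because $x=a^{-1}z+t$. The element $E=at$ satisfies $E^p=E$ and $Ea=a(E+1)$. From $x=a^{-1}(z+E)$ we get
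$$x^p=\prod_{i\in\mathbb F_p}(z+E+i)=z^p-z.$$
Thus $x^p$ is central, which gives $\delta^p=0$. Since $\sigma^{\pm1}$ and $\delta$ have degree at least $0$, the pair is quasi-compatible.

In $S=Q^+[[x;\sigma,\delta]]$, the central element
$$\zeta=z+x^p+x^{p^2}+x^{p^3}+\cdots$$
satisfies $\zeta^p=\zeta$. So $\prod_{i\in\mathbb F_p}(\zeta-i)=0$. No factor is zero, since the coefficient of $x$ in each is $a$. Hence **$S$ is not prime**.

To obtain a compatible example with a positive filtration, put $\eta=\sigma-1$ and
$$R=\{r\in M[[\pi]]:\ \eta^i\delta^j(r)\in\pi^{i+j}M[[\pi]]\text{ for all }i,j\ge0\}.$$
This is an $\mathbb F_p[[\pi]]$-subalgebra of $M[[\pi]]$, by the identities
$$\eta(rs)=\eta(r)s+r\eta(s)+\eta(r)\eta(s),\qquad \delta(rs)=\delta(r)s+r\delta(s)+\eta(r)\delta(s).$$
It contains $\pi^{2p}M[[\pi]]$, because $\eta^p=\delta^p=0$. So $R[\pi^{-1}]=Q$, and $R$ is prime. It is a finite $\mathbb F_p[[\pi]]$-module, so it is Noetherian and $\pi$-adically complete, with Noetherian graded ring.

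By construction $\eta(R)\subseteq\pi R$ and $\delta(R)\subseteq\pi R$, so $(\sigma,\delta)$ is compatible with the $\pi$-adic filtration of $R$. The elements $\pi^{2p}(\zeta-i)$ are nonzero central elements of $R[[x;\sigma,\delta]]$ with product zero. So this ring is not prime, which disproves [JW1, Conjecture 0.1].
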